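\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tr}{\operatorname{tr}}

\title{Plane rotations, integration by parts, and lower bounds\\ for principal subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Wahl's van Trees inequality on the orthogonal group and of his
lower bounds for principal component analysis and matrix denoising. The lower bounds
follow from a single identity, obtained by rotating two eigenvectors in their common plane.
\end{abstract}

\section{Introduction}

Principal component analysis (PCA) estimates the span of the leading eigenvectors of a
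covariance matrix. The accuracy attainable in this task depends on the sample size, on
the dimension and on the entire spectrum. This paper deals with lower bounds that capture
this dependence for every fixed sample size.

Let $1\le d<p$ and let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_p)$ with
$\lambda_1\ge\dots\ge\lambda_p>0$. We observe $X=(X_1,\dots,X_n)$ from the model
\begin{equation}\label{eq:pca}
\PP_U=\mathcal N(0,U\Lambda U^T)^{\otimes n},\qquad U\in O(p),
\end{equation}
and wish to estimate $P_{\le d}(U)=\sum_{i\le d}u_iu_i^T$, where $u_k$ is the $k$-th
column of $U$. We write $\E_U$ for expectation under $\PP_U$, $dU$ for the Haar
probability measure and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Matrices $(x_{ij})$
are indexed by $1\le i\le d<j\le p$, and a positive number divided by zero is $\infty$.

For spectra with two distinct values, Cai, Ma and Wu \cite{CMW} and Vu and Lei \cite{VL}
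obtained sharp minimax lower bounds by packing the Grassmann manifold. Wahl \cite{W22}
treated arbitrary spectra by means of a van Trees inequality and a prior that he analyzed
through large deviations. He then proved the following bound for the uniform prior.

\begin{theorem}[{\cite[Theorem 3]{W23}}]\label{thm:main}
In the model \eqref{eq:pca}, every $\R^{p\times p}$-valued estimator $\hat P$ satisfies,
for every $\delta>0$,
\[
\int_{O(p)}\E_U\|\hat P-P_{\le d}(U)\|_2^2\,dU\ \ge\
\frac{1}{1+2\delta}\max\sum_{i\le d}\sum_{j>d}x_{ij},
\]
where the maximum is over all $(x_{ij})$ with
\[
0\le x_{ij}\le\frac2n\frac{\lambda_i\lambda_j}{(\lambda_i-\lambda_j)^2},\qquad
\sum_{j>d}x_{ij}\le\delta,\qquad \sum_{i\le d}x_{ij}\le\delta .
\]
\end{theorem}

The same paper has analogous bounds for the excess risk of PCA and for matrix denoising.
All three are derived there from an abstract inequality for equivariant models
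\cite[Proposition~1]{W23}. To prove it, the estimator is truncated and symmetrized, a
finite-difference inequality is established for all directions at once, and remainder
terms are shown to vanish in the limit. The applications then require derivatives on the
Lie algebra, expansions of $\chi^2$-divergences from \cite{W22}, and the optimization of
a ratio of quadratic forms.

Our aim is to prove these four results, with the same hypotheses and constants, by
shorter arguments. The idea is to treat one direction at a time. Let $U$ be random and
let $Z=U^T(\hat P-P_{\le d}(U))U$ be the error in the true eigenbasis. If $S_{ij}$ is the
score for rotating $u_i$ towards $u_j$, then one integration by parts gives
\[
\E\,[\,S_{ij}Z_{ij}+Z_{jj}-Z_{ii}\,]=1,\qquad i\le d<j .
\]
Theorem~\ref{thm:main} follows on applying the Cauchy--Schwarz inequality and adding up
with multipliers $x_{ij}$. The whole proof consists of Section~\ref{sec:proof1} and the
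score computation in Section~\ref{sec:proofmain}. It uses neither equivariance nor the
abstract inequality, and it applies to non-uniform priors as well, which yields a sharper
form of the Bayes risk bound of \cite{W22}. The abstract inequality receives its own
short proof in Section~\ref{sec:proof2}.

The tools are classical. Integration by parts followed by Cauchy--Schwarz is the standard
route to the van Trees inequality \cite{GL}; versions for manifolds are in
\cite{Jupp,Tsang}. Adding up one-directional bounds is in the spirit of Assouad's lemma
\cite{Assouad}. Section~\ref{sec:proof2} combines randomization over a group
\cite{Eaton} with the Hammersley--Chapman--Robbins inequality \cite{Ham,CR}, and retains
the bias as in \cite{HL} (see \cite{KC} for biased estimators on Lie groups). The choice
of plane rotations, the weighted loss and the constraints on $(x_{ij})$ are due to Wahl
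\cite{W22,W23}. What we contribute is the plane-by-plane argument and the bias--variance
proof of the abstract inequality. No result from these references is needed in our proofs.

\section{Two van Trees inequalities on the orthogonal group}

We state two independent results. The first yields all the applications in
Section~\ref{sec:appl}. The second is the abstract inequality of \cite{W23}.

\subsection{Principal subspaces}

For $i\le d<j$, let $G_t$ be the rotation such that passing from $U$ to $UG_t$ replaces
$(u_i,u_j)$ by $(u_i\cos t+u_j\sin t,\ u_j\cos t-u_i\sin t)$ and leaves the other columns
unchanged. Put $D_{ij}g(U)=\frac{d}{dt}g(UG_t)|_{t=0}$, so that
\begin{equation}\label{eq:D}
D_{ij}u_i=u_j,\qquad D_{ij}u_j=-u_i,\qquad D_{ij}u_k=0\quad(k\ne i,j).
\end{equation}

Let $(U,X)$ be a random pair, consisting of the parameter and the observation, with joint
density $q(U,y)$ with respect to $dU\,\nu(dy)$, where $\nu$ is $\sigma$-finite. We write
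$\E$ for the joint expectation and assume the following.
\begin{description}
\item[(S)] For every $y$, the function $q(\cdot,y)$ is continuously differentiable. For
all $i\le d<j$ we have $D_{ij}q=S_{ij}\,q$ with $\I_{ij}:=\E S_{ij}^2<\infty$.
\end{description}

\begin{proposition}\label{prop:plane}
Assume (S). Let $\hat P=\hat P(X)$ be an $\R^{p\times p}$-valued estimator such that
$Z=U^T(\hat P-P_{\le d}(U))U$ satisfies $\E\|Z\|_2^2<\infty$. Let $\delta>0$, let
$w_{kl}\ge0$ for $1\le k,l\le p$, and let $x_{ij}\ge0$ satisfy
\begin{equation}\label{eq:constraints}
\I_{ij}\,x_{ij}\le w_{ij}+w_{ji},\qquad
\sum_{j>d}x_{ij}\le\delta w_{ii},\qquad
\sum_{i\le d}x_{ij}\le\delta w_{jj}.
\end{equation}
Then
\[
\E\sum_{k,l=1}^p w_{kl}Z_{kl}^2\ \ge\ \frac1{1+2\delta}\sum_{i\le d}\sum_{j>d}x_{ij}.
\]
\end{proposition}

\begin{remark}
For equivariant models and the uniform prior, such a bound is the outcome of
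\cite[Sections 3, 5.1 and 5.2]{W23}. Proposition~\ref{prop:plane} requires a smooth
density, but no symmetry of the model or of the prior. Vanishing weights and vanishing
Fisher informations need no separate treatment.
\end{remark}

\subsection{Equivariant models}

Now let $(\PP_U)_{U\in O(p)}$ be a model on a measurable space $\mathcal X$, and let $A$
be a real inner product space of dimension $m$. Suppose that $O(p)$ acts measurably on
$\mathcal X$ and on $A$. Conditions (A1)--(A7) of \cite{W23} can be grouped as follows.
\begin{description}
\item[(E1)] The map $U\mapsto\PP_U(B)$ is measurable for every event $B$, and
$X\sim\PP_U$ implies $VX\sim\PP_{VU}$ for all $V\in O(p)$.
\item[(E2)] The action on $A$ preserves the inner product (hence is linear). There are
$\psi\in A$ and an orthonormal basis $v_1,\dots,v_m$ of $A$ such that the parameter of
interest is $\psi(U)=U\psi$ and the loss is measured in the basis $v_k(U)=Uv_k$.
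\item[(E3)] For every skew-symmetric matrix $\xi$, the maps $t\mapsto\psi(\exp(t\xi))$
and $t\mapsto v_k(\exp(t\xi))$ are differentiable at $0$. We denote their derivatives by
$\dot\psi(\xi)$ and $\dot v_k(\xi)$.
\end{description}
For $\PP\ll\mathbb Q$, let $\chi^2(\PP,\mathbb Q)$ be the variance of $d\PP/d\mathbb Q$
under $\mathbb Q$.

\begin{proposition}[{\cite[Proposition 1]{W23}}]\label{prop:abstract}
Assume (E1)--(E3) and let $w_1,\dots,w_m>0$. Let $\xi_1,\dots,\xi_m$ be skew-symmetric
matrices such that $\PP_{\exp(t\xi_j)}\ll\PP_{I_p}$ for small $t$ and
\[
t^{-2}\chi^2(\PP_{\exp(t\xi_j)},\PP_{I_p})\to\I_j\in[0,\infty)\qquad\text{as }t\to0.
\]
Put $c=\sum_j\langle v_j,\dot\psi(\xi_j)\rangle$ and
$c_k=\sum_j\langle v_k,\dot v_j(\xi_j)\rangle$. Then every $A$-valued estimator
$\hat\psi$ satisfies
\[
R:=\int_{O(p)}\E_U\sum_{k=1}^m w_k\langle v_k(U),\hat\psi(X)-\psi(U)\rangle^2\,dU
\ \ge\ \frac{c^2}{\sum_{k=1}^m w_k^{-1}(\I_k+c_k^2)},
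\]
where $0/0$ is read as $0$.
\end{proposition}

\section{Proofs of Propositions \ref{prop:plane} and \ref{prop:abstract}}

\subsection{One plane at a time}\label{sec:proof1}

\begin{proof}[Proof of Proposition \ref{prop:plane}]
Fix $i\le d<j$. By Haar invariance, $\int g(UG_t)\,dU$ does not depend on $t$.
Differentiating under the integral over the compact group, we get
\begin{equation}\label{eq:haar}
\int_{O(p)}D_{ij}g\,dU=0\qquad\text{for all }g\in C^1(O(p)).
\end{equation}
For a fixed value of the observation, $\hat P$ is a constant matrix. Since
$Z_{ij}=u_i^T\hat Pu_j$ and $Z_{ji}=u_j^T\hat Pu_i$, the rules \eqref{eq:D} give
\[
D_{ij}Z_{ij}=D_{ij}Z_{ji}=u_j^T\hat Pu_j-u_i^T\hat Pu_i=Z_{jj}-Z_{ii}-1 .
\]
Apply \eqref{eq:haar} to $g=Z_{ij}\,q$ and integrate with respect to $\nu$. Fubini's
theorem applies because $Z$ and $S_{ij}$ are square integrable, and we obtain
\begin{equation}\label{eq:identity}
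\E\,[\,S_{ij}Z_{ij}+Z_{jj}-Z_{ii}\,]=1 .
\end{equation}
With $m_{kl}=\E Z_{kl}^2$, the Cauchy--Schwarz inequality yields
\[
1\le\Big(\sqrt{\I_{ij}m_{ij}}+\sqrt{m_{ii}}+\sqrt{m_{jj}}\Big)^2
\le(1+2\delta)\Big(\I_{ij}m_{ij}+\frac{m_{ii}+m_{jj}}{\delta}\Big).
\]
The choice $g=Z_{ji}\,q$ gives the same with $m_{ji}$ in place of $m_{ij}$, so
\begin{equation}\label{eq:local}
\frac1{1+2\delta}\le\I_{ij}\min(m_{ij},m_{ji})+\frac{m_{ii}+m_{jj}}{\delta}.
\end{equation}
Multiply \eqref{eq:local} by $x_{ij}$ and sum. By \eqref{eq:constraints},
\[
\frac1{1+2\delta}\sum_{i\le d}\sum_{j>d}x_{ij}
\le\sum_{i\le d}\sum_{j>d}(w_{ij}m_{ij}+w_{ji}m_{ji})+\sum_{k=1}^pw_{kk}m_{kk}
\le\sum_{k,l=1}^pw_{kl}m_{kl}.\qedhere
\]
\end{proof}

\begin{remark}
Inequality \eqref{eq:local} explains the constraints. In each plane, either the
off-diagonal errors have mean square at least of order $1/\I_{ij}$, or one of two
diagonal errors is at least of constant order. An off-diagonal entry belongs to only one
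plane, which limits $x_{ij}$. A diagonal entry is shared by a whole row or column of
planes, which limits the row and column sums.
\end{remark}

\subsection{Bias and variance}\label{sec:proof2}

\begin{proof}[Proof of Proposition \ref{prop:abstract}]
We may assume $R<\infty$. Since $w_k>0$ and $\|\psi(U)\|$ is constant, this implies
$\int\E_U\|\hat\psi(X)\|^2dU<\infty$, so the moments below exist. Let $H$ be Haar
distributed and independent of $X$, include $H$ in the expectations $\E_V$, and put
$T=H^{-1}\hat\psi(HX)$. Let $\beta_k$ and $\sigma_k^2$ be the mean and variance of
$\langle v_k,T-\psi\rangle$ when $X\sim\PP_{I_p}$. By (E1) and (E2),
\[
R=\sum_kw_k\,\E_{I_p}\langle v_k,T-\psi\rangle^2=\sum_kw_k(\sigma_k^2+\beta_k^2).
\]
If $X\sim\PP_V$, then $HX\sim\PP_{HV}$ given $H$. The substitution $U=HV$ therefore gives
\[
\E_VT=V\int_{O(p)}U^{-1}\E_U\hat\psi(X)\,dU=V\,\E_{I_p}T=\psi(V)+\sum_k\beta_kv_k(V).
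\]
For $V=\exp(t\xi_j)$ and small $t$, the Cauchy--Schwarz inequality shows that
\[
|\langle v_j,\E_VT-\E_{I_p}T\rangle|
=\Big|\operatorname{Cov}_{I_p}\Big(\frac{d\PP_V}{d\PP_{I_p}}(X),\langle v_j,T\rangle\Big)\Big|
\le\sigma_j\sqrt{\chi^2(\PP_V,\PP_{I_p})}.
\]
Dividing by $|t|$ and letting $t\to0$, we find
\[
\Big|\langle v_j,\dot\psi(\xi_j)\rangle+\sum_k\beta_k\langle v_j,\dot v_k(\xi_j)\rangle\Big|
\le\sigma_j\sqrt{\I_j}.
\]
Here $\langle v_j,\dot v_k(\xi_j)\rangle=-\langle v_k,\dot v_j(\xi_j)\rangle$, because
$\langle v_j(V),v_k(V)\rangle$ is constant in $V$. Summing over $j$ gives
$|c|\le\sum_k(\sigma_k\sqrt{\I_k}+|\beta_k||c_k|)$. By Cauchy--Schwarz once more,
$c^2\le R\sum_kw_k^{-1}(\I_k+c_k^2)$.
\end{proof}

\section{Applications}\label{sec:appl}

Each result of this section is Proposition~\ref{prop:plane} for a particular density $q$
and particular weights. The verifications are in Section~\ref{sec:proofs}.

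\subsection{PCA and the subspace distance}

The weights $w_{kl}=1$ and the uniform prior give Theorem~\ref{thm:main}. The same
weights also handle the prior of \cite{W22}, whose density with respect to the Haar
probability measure on $SO(p)$ is $\pi_h(U)\propto\exp(hp\tr U)$.

\begin{theorem}\label{thm:local}
In the model \eqref{eq:pca}, every $\R^{p\times p}$-valued estimator $\hat P$ satisfies,
for every $h>0$,
\[
\int_{SO(p)}\E_U\|\hat P-P_{\le d}(U)\|_2^2\,\pi_h(U)\,dU\ \ge\
\frac{2h}{h+2}\sum_{i\le d}\sum_{j>d}
\Big(\frac{n(\lambda_i-\lambda_j)^2}{\lambda_i\lambda_j}+2hp\Big)^{-1}.
\]
\end{theorem}

\begin{remark}
For $h\ge1$, the right-hand side is at least
\[
\frac29\sum_{i\le d}\sum_{j>d}
\min\Big(\frac1n\frac{\lambda_i\lambda_j}{(\lambda_i-\lambda_j)^2},\frac1{hp}\Big).
\]
This implies the bound of \cite{W22} quoted as \cite[Theorem 2]{W23}, which has
$1/(h^2p)$ in place of $1/(hp)$ and unspecified constants.
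\end{remark}

\subsection{PCA and the excess risk}

Let $\mathcal P_d$ be the set of orthogonal projections of rank $d$ in $\R^p$. For
$P\in\mathcal P_d$, define the reconstruction error $R_U(P)=\E_U\|X_1-PX_1\|^2$ and the
excess risk $\mathcal E_U(P)=R_U(P)-\min_{P'\in\mathcal P_d}R_U(P')$.

\begin{theorem}[{\cite[Theorem 4]{W23}}]\label{thm:excess}
In the model \eqref{eq:pca}, every $\mathcal P_d$-valued estimator $\hat P$ satisfies,
for every $\mu\in[\lambda_{d+1},\lambda_d]$,
\[
\int_{O(p)}\E_U\mathcal E_U(\hat P)\,dU\ \ge\ \frac13\max\sum_{i\le d}\sum_{j>d}x_{ij},
\]
where the maximum is over all $(x_{ij})$ with
\[
0\le x_{ij}\le\frac1n\frac{\lambda_i\lambda_j}{\lambda_i-\lambda_j},\qquad
\sum_{j>d}x_{ij}\le\lambda_i-\mu,\qquad\sum_{i\le d}x_{ij}\le\mu-\lambda_j .
\]
\end{theorem}

\begin{remark}
The statement in \cite{W23} uses only the indices with $\lambda_i>\lambda_{d+1}$ and
$\lambda_j<\lambda_d$. It is recovered by setting the other $x_{ij}$ to zero.
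\end{remark}

\subsection{Low-rank matrix denoising}

Now allow $\lambda_p\ge0$, let $\sigma>0$, and suppose that we observe
\begin{equation}\label{eq:denoise}
X=U\Lambda U^T+\sigma W,\qquad U\in O(p).
\end{equation}
Here $W$ is a GOE matrix with variances $1$ off the diagonal and $2$ on it. Equivalently,
its density on the symmetric matrices is proportional to $\exp(-\|W\|_2^2/4)$.

\begin{theorem}[{\cite[Theorem 5]{W23}}]\label{thm:denoise}
The statement of Theorem~\ref{thm:main} holds in the model \eqref{eq:denoise}, with the
entrywise constraint replaced by $0\le x_{ij}\le2\sigma^2/(\lambda_i-\lambda_j)^2$.
\end{theorem}

\section{Proofs for Section \ref{sec:appl}}\label{sec:proofs}

Let $f_U$ denote the Lebesgue density of $\PP_U$, which is positive and smooth in $U$ in
both models. For the uniform prior we have $q(U,y)=f_U(y)$ and $S_{ij}=D_{ij}\log f_U(X)$.
Note that $\|Z\|_2=\|\hat P-P_{\le d}(U)\|_2$. We may assume $\E\|Z\|_2^2<\infty$
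throughout: otherwise Theorems \ref{thm:main}, \ref{thm:local} and \ref{thm:denoise} are
trivial, and in Theorem~\ref{thm:excess} the matrix $Z$ is bounded.

\subsection{The two Gaussian models}\label{sec:proofmain}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Up to a constant, $\log f_U(X)=-\frac12\sum_{a=1}^n\sum_{k=1}^p(u_k^TX_a)^2/\lambda_k$.
Given $U$, the variables $u_k^TX_a$ are independent with laws $\mathcal N(0,\lambda_k)$.
Hence, by \eqref{eq:D},
\begin{equation}\label{eq:score}
S_{ij}=\Big(\frac1{\lambda_j}-\frac1{\lambda_i}\Big)\sum_{a=1}^n(u_i^TX_a)(u_j^TX_a),
\qquad\I_{ij}=\frac{n(\lambda_i-\lambda_j)^2}{\lambda_i\lambda_j}.
\end{equation}
Apply Proposition~\ref{prop:plane} with $w_{kl}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:denoise}]
Up to terms not depending on $U$, we have
$\log f_U(X)=(2\sigma^2)^{-1}\sum_k\lambda_ku_k^TXu_k$. Hence
\[
S_{ij}=\frac{\lambda_i-\lambda_j}{\sigma^2}\,u_i^TXu_j
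=\frac{\lambda_i-\lambda_j}{\sigma}\,(U^TWU)_{ij}.
\]
Given $U$, the matrix $U^TWU$ has the law of $W$, so
$\I_{ij}=(\lambda_i-\lambda_j)^2/\sigma^2$. Apply Proposition~\ref{prop:plane} with
$w_{kl}=1$.
\end{proof}

\subsection{Changing the weights and the prior}

\begin{proof}[Proof of Theorem \ref{thm:excess}]
We first recall why the excess risk is a weighted squared loss (cf.\
\cite[Lemma 2.6]{RW} and \cite[Section 5.3]{W23}). Write $Z=Q-\Pi$ with the rank $d$
projections $Q=U^T\hat PU$ and $\Pi=\operatorname{diag}(1,\dots,1,0,\dots,0)$. Then
\[
\sum_lZ_{kl}^2=(Z^2)_{kk}=Q_{kk}+\Pi_{kk}-2Q_{kk}\Pi_{kk},
\]
which equals $-Z_{kk}$ for $k\le d$ and $Z_{kk}$ for $k>d$. Since
$R_U(\hat P)=\tr\Lambda-\tr(\Lambda Q)$ and $\tr Z=0$,
\[
R_U(\hat P)-R_U(P_{\le d}(U))=\sum_k(\mu-\lambda_k)Z_{kk}
=\sum_{k,l}|\lambda_k-\mu|\,Z_{kl}^2 .
\]
This is nonnegative for every $\hat P\in\mathcal P_d$. Thus $P_{\le d}(U)$ minimizes
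$R_U$, and the expression equals $\mathcal E_U(\hat P)$. Now apply
Proposition~\ref{prop:plane} with $\delta=1$ and $w_{kl}=|\lambda_k-\mu|$, using
\eqref{eq:score} and $w_{ij}+w_{ji}=\lambda_i-\lambda_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Take $q(U,y)=\pi(U)f_U(y)$, where $\pi=2\pi_h$ on $SO(p)$ and $\pi=0$ on the other
component of $O(p)$. This is smooth in $U$. Its score is $S_{ij}+\tau$, with $S_{ij}$
from \eqref{eq:score} and
\[
\tau=hp\,D_{ij}\tr U=hp\,(U_{ij}-U_{ji}).
\]
Applying \eqref{eq:haar} to $g=\tau\pi$ gives
\[
\E\tau^2=-\E D_{ij}\tau=hp\,\E(U_{ii}+U_{jj})\le2hp .
\]
Since $\E[S_{ij}\mid U]=0$, we get $\E(S_{ij}+\tau)^2\le\I_{ij}+2hp$, with $\I_{ij}$ from
\eqref{eq:score}. The numbers $x_{ij}=2/(\I_{ij}+2hp)$ are at most $1/(hp)$, so their row
and column sums are at most $1/h$. Apply Proposition~\ref{prop:plane} with $w_{kl}=1$ and
$\delta=1/h$.
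\end{proof}

\begin{thebibliography}{99}

\bibitem{Assouad} P.~Assouad. Deux remarques sur l'estimation.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 296:1021--1024, 1983.

\bibitem{CMW} T.~T. Cai, Z.~Ma, and Y.~Wu. Sparse PCA: optimal rates and adaptive
estimation. \emph{Ann. Statist.}, 41:3074--3110, 2013.

\bibitem{CR} D.~G. Chapman and H.~Robbins. Minimum variance estimation without regularity
assumptions. \emph{Ann. Math. Statist.}, 22:581--586, 1951.

\bibitem{Eaton} M.~L. Eaton. \emph{Group Invariance Applications in Statistics}.
Institute of Mathematical Statistics, Hayward, CA, 1989.

\bibitem{GL} R.~D. Gill and B.~Y. Levit. Applications of the van Trees inequality: a
Bayesian Cram\'er--Rao bound. \emph{Bernoulli}, 1:59--79, 1995.

\bibitem{Ham} J.~M. Hammersley. On estimating restricted parameters.
\emph{J. Roy. Statist. Soc. Ser. B}, 12:192--240, 1950.

\bibitem{HL} J.~L. Hodges and E.~L. Lehmann. Some applications of the Cram\'er--Rao
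inequality. In \emph{Proc. Second Berkeley Symp. Math. Statist. Probab.}, pages 13--22,
1951.

\bibitem{Jupp} P.~E. Jupp. A van Trees inequality for estimators on manifolds.
\emph{J. Multivariate Anal.}, 101:1814--1825, 2010.

\bibitem{KC} S.~Khan and G.~S. Chirikjian. Parameter estimation on homogeneous spaces.
arXiv:2411.00258, 2024.

\bibitem{RW} M.~Rei\ss{} and M.~Wahl. Nonasymptotic upper bounds for the reconstruction
error of PCA. \emph{Ann. Statist.}, 48:1098--1123, 2020.

\bibitem{Tsang} M.~Tsang. Physics-inspired forms of the Bayesian Cram\'er--Rao bound.
\emph{Phys. Rev. A}, 102:062217, 2020.

\bibitem{VL} V.~Q. Vu and J.~Lei. Minimax sparse principal subspace estimation in high
dimensions. \emph{Ann. Statist.}, 41:2905--2947, 2013.

\bibitem{W22} M.~Wahl. Lower bounds for invariant statistical models with applications to
principal component analysis. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.},
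58:1565--1589, 2022.

\bibitem{W23} M.~Wahl. Van Trees inequality, group equivariance, and estimation of
principal subspaces. In \emph{Foundations of Modern Statistics}, Springer Proc. Math.
Stat. 425, pages 301--321, 2023. Numbering as in arXiv:2107.08723.

\end{thebibliography}

\end{document}
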